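\documentclass[a4paper,11pt,twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{lmodern}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ind}{\operatorname{Ind}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}

\title[Exotic group $C^*$-algebras in arbitrary real rank]{Exotic group $C^*$-algebras of classical Lie groups with arbitrary real rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly which of the group $C^*$-algebras $C^*_{L^{p+}}(G)$, $2\leq p\leq\infty$, coincide when $G$ is $\SU(m,n)$, $\Sp(m,n)$ or, for $m\geq n+4$, $\SO_0(m,n)$. The algebras are pairwise different for $p$ in an explicit interval, and beyond this interval they change only at finitely many explicit values of $p$. This extends a theorem of de Laat and Siebenand from real rank one to arbitrary real rank. At each finite isolated value, we show that $C^*_{L^{p}}$ and $C^*_{L^{p+}}$ differ, both for $G$ and for its lattices. This disproves a conjecture of Samei and Wiersma.
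\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}
For a non-amenable locally compact group $G$, the reduced group $C^*$-algebra $C^*_r(G)$ is a proper quotient of the universal one, $C^*(G)$. Completions of $C_c(G)$ that lie strictly between these two are called exotic group $C^*$-algebras. They play a role in work on the Baum-Connes conjecture \cite{BGW16}.

A basic family of examples, going back to Brown and Guentner \cite{BG13}, is defined by integrability conditions. A unitary representation is an $L^p$-representation if the matrix coefficients coming from some dense subspace lie in $L^p(G)$, and an $L^{p+}$-representation if it has this property for every exponent larger than $p$. For $2\leq p\leq\infty$, these two classes define completions $C^*_{L^p}(G)$ and $C^*_{L^{p+}}(G)$, and for $q<p$ there is a canonical quotient map
\begin{equation}\label{eq:quotient}
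C^*_{L^{p+}}(G)\twoheadrightarrow C^*_{L^{q+}}(G).
\end{equation}

This map is never injective for non-abelian free groups \cite{Oka14}, for $\mathrm{SL}(2,\R)$ \cite{Wie15}, or for $\SO_0(m,1)$ and $\SU(m,1)$ \cite{SW24}. De Laat and Siebenand \cite[Theorem 1.2]{LS21} decided when it is injective for all classical simple Lie groups with real rank one. In their theorem, the algebras are pairwise different up to a critical exponent $\Phi(G)$, and they coincide for all finite $p\geq\Phi(G)$.

In this article we solve the same problem for the three families in arbitrary real rank, where the answer takes a different form. Let $\mathcal C$ be the class of connected Lie groups with finite center that are locally isomorphic to $\SO_0(m,n)$, $\SU(m,n)$ or $\Sp(m,n)$, with $m\geq n\geq1$. In the orthogonal case we require $m\geq2$ if $n=1$, and $m\geq n+4$ if $n\geq2$. To $G\in\mathcal C$ we attach two integers $\Psi$ and $J$:
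\[
\begin{array}{l|c|c}
G & \Psi & J\\ \hline
\SO_0(m,n) & m+n-2 & \lfloor n/2\rfloor\\
\SU(m,n) & 2(m+n)-2 & n-1\\
\Sp(m,n),\ m>n & 2(m+n)-1 & n\\
\Sp(n,n) & 4n-1 & n-1
\end{array}
\]
We put $p_0=\infty$ and $p_j=\Psi/j$ for $1\leq j\leq J$.

\begin{thm}\label{thm:main}
Let $G\in\mathcal C$ and $2\leq q<p\leq\infty$. The map \eqref{eq:quotient} has non-trivial kernel if and only if the interval $(q,p]$ meets the set
\[
[2,p_J]\cup\{p_j\mid 0\leq j<J\}.
\]
\end{thm}

For $n=1$ this is the theorem of de Laat and Siebenand. When $J\geq2$, finite isolated exponents appear. For example, for $\SU(4,4)$ the algebras are pairwise different for $p\in[2,\frac{14}3]$. They are constant on each of $[\frac{14}{3},7)$, $[7,14)$ and $[14,\infty)$, and they jump at $7$, $14$ and $\infty$.

We do not treat $\SO_0(m,n)$ for $2\leq n\leq m\leq n+3$. Some restriction is needed for the formula to hold: $\SO_0(4,2)$ is locally isomorphic to $\SU(2,2)$, so its interval is $[2,6]$ rather than $[2,4]$.

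Following a question of Buss, Echterhoff and Willett, Samei and Wiersma conjectured that $C^*_{L^p}(G)=C^*_{L^{p+}}(G)$ for every locally compact group $G$ and every $p$ \cite[Section 3]{SW24}. They proved this for groups with the integrable Haagerup property. Our second result shows that the conjecture fails at each finite isolated exponent.

\begin{thm}\label{thm:endpoint}
Let $G\in\mathcal C$ and $1\leq j<J$, and put $p=p_j$ and $q=p_{j+1}$. Then
\[
C^*_{L^{p}}(G)=C^*_{L^{q+}}(G),
\]
and the canonical map $C^*_{L^{p+}}(G)\twoheadrightarrow C^*_{L^p}(G)$ has non-trivial kernel. For every lattice $\Lambda<G$, the canonical map $C^*_{L^{p+}}(\Lambda)\twoheadrightarrow C^*_{L^p}(\Lambda)$ has non-trivial kernel as well.
\end{thm}

For instance, $\SU(3,3)$ and its lattices are counterexamples with $p=10$.

Exotic group $C^*$-algebras in higher rank were studied by Dabeler \cite{Dab23}, for the complex special linear groups and the symplectic group, and by Cowling \cite{Cow23}, who attached such algebras to spherical functions. Liang \cite{Lia26} showed that an irreducible $L^p$-representation of a semisimple group, $2<p<\infty$, is an $L^q$-representation for some $q<p$. He also showed that this fails for reducible representations, which enter the norm of $C^*_{L^p}(G)$.

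The closest earlier work in representation theory is Howe's theory of rank \cite{How82}, developed further in \cite{Li89}, \cite{Sca90} and \cite{Li95}. It links slow decay of matrix coefficients to oscillator representations. In particular, the largest finite exponent $p_1$ of the classical groups was computed by Li \cite{Li95}. We take two ideas from this line of work: restriction to Heisenberg subgroups, and multiplication of estimates over commuting subgroups (see also \cite{LZ96}, \cite{Oh02}). Our main new step is Proposition \ref{prp:oneray}, which says that in the whole range $p>p_J$ the integrability exponent of a representation is detected by a single one-parameter subgroup. It turns the oscillator estimates into an exact recursion on the real rank. That $p_J$ is the right threshold follows from known unitarity theorems of Kostant, Vogan and Sahi.

Section \ref{sec:prelim} collects the results that we quote, and Section \ref{sec:rays} treats decay along one-parameter subgroups. In Section \ref{sec:gaps} we show that the exponents above $p_J$ are discrete. In Section \ref{sec:algebras} we realize all exponents in Theorem \ref{thm:main} and prove both theorems.

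\section{Preliminaries}\label{sec:prelim}
Representations are unitary and act on separable Hilbert spaces. We write $\pi_{\xi,\eta}(g)=\langle\pi(g)\xi,\eta\rangle$ and call this coefficient smooth if $\xi$ and $\eta$ are smooth vectors. Weak containment is denoted by $\prec$. In Sections \ref{sec:prelim} and \ref{sec:rays}, $G$ is a connected non-compact semisimple Lie group with finite center.

\subsection{Integrability exponents}
The algebras $C^*_{L^p}(G)$ and $C^*_{L^{p+}}(G)$ are the completions of $C_c(G)$ in the norm $\sup_\pi\|\pi(f)\|$, where $\pi$ runs over the $L^p$-representations and the $L^{p+}$-representations, respectively. For a non-zero representation $\pi$, let $p(\pi)$ be the least $p\in[2,\infty]$ for which $\pi$ is an $L^{p+}$-representation. Let $\mathcal E(G)$ be the set of all values $p(\pi)$.

As $G$ has the Kunze-Stein property \cite{Cow78}, the following result applies (see \cite[Theorem 5.3]{SW24} and \cite[Section 4]{LS21}).

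\begin{thm}[Samei-Wiersma]\label{thm:SW}
For $2\leq p<\infty$, the following are equivalent: $\pi$ extends to $C^*_{L^{p+}}(G)$; $p(\pi)\leq p$; all coefficients of $\pi$ lie in $L^{p+\varepsilon}(G)$ for all $\varepsilon>0$.
\end{thm}

Hence \eqref{eq:quotient} has non-trivial kernel if and only if $(q,p]$ meets $\mathcal E(G)$. Also,
\begin{equation}\label{eq:support}
p(\pi)=\sup\{p(\sigma)\mid\sigma\in\widehat G,\ \sigma\prec\pi\},
\end{equation}
and the exponent of a direct sum is the supremum of the exponents of the summands.

\subsection{Estimates for matrix coefficients}
Fix a Cartan decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$, with maximal compact subgroup $K$, a maximal abelian subspace $\mathfrak a\subset\mathfrak p$ and an open Weyl chamber $\mathfrak a^+$. Let $\rho\in\mathfrak a^*$ be the half-sum of the positive roots, counted with multiplicity. For $g\in K\exp(X)K$ with $X\in\overline{\mathfrak a^+}$, we write $\rho(g)=\rho(X)$. By the integration formula in polar coordinates,
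\begin{equation}\label{eq:volume}
\int_G e^{-(2+\varepsilon)\rho(g)}\,dg<\infty\qquad(\varepsilon>0).
\end{equation}

\begin{thm}[Cowling \cite{Cow23}]\label{thm:Cowling}
Let $2<p<\infty$, and let $\varphi$ be the spherical function with real parameter $(1-\frac2p)\rho$. Then $\varphi(g)\leq Ce^{-2\rho(g)/p}$. If $p(\pi)\leq p$, then for all vectors $\xi,\eta$ and all $g\in G$,
\[
\Big(\int_K\int_K|\pi_{\xi,\eta}(kgk')|^2\,dk\,dk'\Big)^{1/2}\leq\|\xi\|\|\eta\|\varphi(g).
\]
\end{thm}

We use two more classical facts. By the Dixmier-Malliavin theorem \cite{DM78}, every smooth vector of a continuous representation of a Lie group on a Fr\'echet space is a finite sum of vectors $\pi(f)\xi$, with $f$ a test function and $\xi$ smooth. By the Howe-Moore theorem \cite{HM79}, if $G$ is simple and $\pi$ has no non-zero invariant vectors, then neither has its restriction to any closed non-compact subgroup.

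\subsection{Asymptotic expansions and Langlands parameters}
Let $\alpha_1,\dots,\alpha_n$ be the simple roots. Let $H_1,\dots,H_n$ generate the edges of $\overline{\mathfrak a^+}$, with $\alpha_i(H_k)=0$ for $i\neq k$. If $\pi$ is irreducible, each $K$-finite coefficient has a unique absolutely convergent expansion
\begin{equation}\label{eq:expansion}
\pi_{\xi,\eta}(\exp Y)=\sum_\lambda P_\lambda(Y)e^{-\lambda(Y)}\qquad(Y\in\mathfrak a^+).
\end{equation}
The $P_\lambda$ are polynomials of bounded degree, and $\lambda\in\mathfrak a_\C^*$ runs through finitely many translates of $\sum_i\mathbb Z_{\geq0}\alpha_i$, which depend only on $\pi$. Let $b_k(\pi)$ be the minimum of $\operatorname{Re}\lambda(H_k)$ over all $\lambda$ that occur for some $\xi,\eta$.

Let $\nu(\pi)\in\mathfrak a^*$ be the real part of the continuous Langlands parameter of $\pi$, taken dominant. For a class one representation with real parameter $\nu$, it is the dominant Weyl conjugate of $\nu$.

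\begin{thm}\label{thm:asymptotics}
Let $\pi$ be irreducible.
\begin{enumerate}[(i)]
\item $2/p(\pi)=\min\{1,\ \min_k b_k(\pi)/\rho(H_k)\}$.
\item Suppose $G$ is linear. Then $b_k(\pi)\geq(\rho-\nu(\pi))(H_k)$, with equality if $\langle\nu(\pi),\alpha_k\rangle>0$.
\item If $G$ is simple and $\pi$ is non-trivial, then $p(\pi)<\infty$.
\end{enumerate}
\end{thm}

Part (i) combines Theorem \ref{thm:SW} with the $L^p$-criterion for $K$-finite coefficients (see \cite{CM82} or \cite[Theorem 8.48]{Kna86}). For (ii), see \cite[Proposition 8.61]{Kna86}, and for (iii), see \cite{Cow79}.

\subsection{Cohomological induction}
Suppose $G$ is linear. Let $L$ be the centralizer in $G$ of a torus in $K$, and let $\mathfrak l_\C\oplus\mathfrak u$ be a corresponding $\theta$-stable parabolic subalgebra. Assume that $L$ has compact center and that $\mathfrak a\cap\mathfrak l$ is maximal abelian in $\mathfrak p\cap\mathfrak l$. We extend linear forms on $\mathfrak a\cap\mathfrak l$ by zero on its orthogonal complement in $\mathfrak a$.

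\begin{thm}[Vogan]\label{thm:Vogan}
For every $\sigma\in\widehat L$ there is $\pi\in\widehat G$ such that $\nu(\pi)$ is Weyl conjugate to $\nu(\sigma)$.
\end{thm}

Indeed, the twist of $\sigma$ by a high power of the unitary character $\bigwedge^{\mathrm{top}}\mathfrak u$ lies in the good range. In that range, cohomological induction takes irreducible unitary representations to non-zero irreducible unitary representations (\cite{Vog84}, \cite[Theorems 0.50 and 0.51]{KV95}). It preserves the continuous part of the Langlands parameter (\cite[Section 8.2]{Vog81}, \cite[Chapter XI]{KV95}).

\section{Decay along rays}\label{sec:rays}
We first pass from integrability to pointwise decay.

\begin{lem}\label{lem:pointwise}
Let $2<p<\infty$ and $p(\pi)\leq p$.
\begin{enumerate}[(i)]
\item For $f_1,f_2\in C_c(G)$, the operators $e^{2\rho(g)/p}\pi(f_1)\pi(g)\pi(f_2)$, $g\in G$, are uniformly bounded. In particular, smooth coefficients are $O(e^{-2\rho(g)/p})$.
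\item If $\pi$ is an $L^p$-representation, then smooth coefficients are $o(e^{-2\rho(g)/p})$ as $g\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a $K$-bi-invariant $F\in C_c(G)$ with $F\geq|f_1|,|f_2|$, and put $F_g=F*\delta_g*F$. Then
\begin{equation}\label{eq:dominate}
|\langle\pi(f_1)\pi(g)\pi(f_2)\xi,\eta\rangle|\leq\int_GF_g\,|\pi_{\xi,\eta}|.
\end{equation}
As $F_g$ is $K$-bi-invariant, Theorem \ref{thm:Cowling} bounds this by
\[
\|\xi\|\|\eta\|\int F_g\varphi=\|\xi\|\|\eta\|\Big(\int F\varphi\Big)^2\varphi(g).
\]
Together with the Dixmier-Malliavin theorem, this gives (i).

For (ii), let $a\in\exp\overline{\mathfrak a^+}$, and fix a compact neighbourhood $\Omega$ of the identity in the open Bruhat cell $\overline NMAN$. Splitting $F$ into finitely many functions of small support shows that $\|F_a\|_\infty$ is at most a constant times the measure of $\Omega\cap a\Omega a^{-1}$. This measure is $O(e^{-2\rho(a)})$, because conjugation by $a$ contracts the Haar measure of $\overline N$ by that factor. Since $\|F_g\|_1$ is constant and $F_g$ depends only on $KgK$, we get $\|F_g\|_{p'}=O(e^{-2\rho(g)/p})$, where $p'$ is conjugate to $p$.

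The support of $F_g$ leaves every compact set as $g\to\infty$. By H\"older's inequality, \eqref{eq:dominate} is therefore $o(e^{-2\rho(g)/p})$ whenever $\pi_{\xi,\eta}\in L^p(G)$. So the bounded family in (i) tends to zero weakly on a dense subspace, and hence on the whole space. Now apply the Dixmier-Malliavin theorem again.
\end{proof}

\begin{dfn}
For $X\in\mathfrak p$, let $\gamma(\pi,X)\in[0,\infty]$ be the supremum of all $c\geq0$ such that every smooth coefficient satisfies $\pi_{\xi,\eta}(\exp tX)=O(e^{-ct})$ as $t\to+\infty$.
\end{dfn}

\begin{lem}\label{lem:rays}
The following hold.
\begin{enumerate}[(i)]
\item $\gamma(\pi,X)\geq2\rho(\exp X)/p(\pi)$.
\item If $\sigma\prec\pi$, then $\gamma(\sigma,X)\geq\gamma(\pi,X)$.
\item If $G_1,G_2$ are commuting closed connected semisimple subgroups and $X_i\in\mathfrak g_i\cap\mathfrak p$, then
\[
\gamma(\pi,X_1+X_2)\geq\gamma(\pi|_{G_1},X_1)+\gamma(\pi|_{G_2},X_2).
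\]
\item If $\pi$ is irreducible, then $2/p(\pi)=\min\{1,\ \min_k\gamma(\pi,H_k)/\rho(H_k)\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from Lemma \ref{lem:pointwise}. By the uniform boundedness principle and the Dixmier-Malliavin theorem, all smooth coefficients are $O(e^{-ct})$ along $\exp tX$ if and only if
\[
\|\pi(f*\delta_{\exp tX}*f')\|=O(e^{-ct})\quad\text{for all }f,f'\in C_c^\infty(G).
\]
This proves (ii).

For (iii), apply the Dixmier-Malliavin theorem to the actions of $G_1$ and $G_2$ on the space of $G$-smooth vectors. Each such vector is a finite sum of vectors $\pi(f_1)\pi(f_2)\xi$ with $f_i\in C_c^\infty(G_i)$. Along $\exp t(X_1+X_2)$, a smooth coefficient is thus a finite sum of coefficients of operators
\[
\pi(f_1*\delta_{\exp tX_1}*f_1')\,\pi(f_2*\delta_{\exp tX_2}*f_2'),
\]
and we multiply the two norm estimates.

For (iv), by (i) and Theorem \ref{thm:asymptotics}(i) it suffices to show $b_k(\pi)\geq\gamma(\pi,H_k)$. Let $\xi,\eta$ be $K$-finite and $Y\in\mathfrak a^+$. Grouping the terms of \eqref{eq:expansion} gives
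\[
\pi_{\xi,\eta}(\exp(Y+tH_k))=\sum_ze^{-zt}\sum_{\lambda(H_k)=z}P_\lambda(Y+tH_k)e^{-\lambda(Y)}.
\]
The inner sums are polynomials in $t$, and the outer sum is an asymptotic expansion as $t\to\infty$. The left-hand side is a smooth coefficient evaluated at $\exp tH_k$, since $\pi(\exp Y)\xi$ is smooth. Hence the inner sum vanishes whenever $\operatorname{Re}z<\gamma(\pi,H_k)$. As $Y$ was arbitrary, uniqueness of \eqref{eq:expansion} gives $P_\lambda=0$ whenever $\operatorname{Re}\lambda(H_k)<\gamma(\pi,H_k)$.
\end{proof}

\section{On the integrability exponents of classical groups}\label{sec:gaps}
From now on $G\in\mathcal C$. Let $\F$ be $\R$, $\C$ or $\HH$ according to the family, and write $\mathfrak g(m,n)$ for the Lie algebra, acting on $\F^{m,n}$. Put
\[
d=\dim_\R\F,\qquad r=\frac{d(m+n)}2-1,\qquad h=\begin{cases}1&\text{if }\F=\R,\C,\\2&\text{if }\F=\HH.\end{cases}
\]
Then $\Psi=2r/h$ and $hJ<r$.

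The $i$-th positive and the $i$-th negative basis vector span a hyperbolic plane. We identify $\mathfrak a$ with $\R^n$ so that $(t_1,\dots,t_n)$ acts on this plane with eigenvalues $\pm t_i$. Then $\overline{\mathfrak a^+}=\{t_1\geq\dots\geq t_n\geq0\}$, and the coordinates of $\rho$ are $\rho_i=r-d(i-1)$. We take $H_k=(1,\dots,1,0,\dots,0)$, with $k$ ones, and put $a_t=\exp tH_1$. It is convenient to normalize as follows:
\[
\kappa(\pi)=\frac{2r}{p(\pi)}\in[0,r],\qquad |g|=\frac{\rho(g)}r=\sum_i\Big(1-\frac{d(i-1)}r\Big)t_i,
\]
where $(t_i)\in\overline{\mathfrak a^+}$ is the polar part of $g$. Thus $p(\pi)=p_j$ means $\kappa(\pi)=hj$. By Lemma \ref{lem:pointwise} and \eqref{eq:volume}, we have:
\begin{enumerate}
\item[(A)] If $c<\kappa(\pi)$ or $c=0$, the smooth coefficients of $\pi$ are $O(e^{-c|g|})$. In particular, $\gamma(\pi,H_1)\geq\kappa(\pi)$.
\item[(B)] If the coefficients coming from a dense subspace are $O(e^{-c|g|})$, then $\kappa(\pi)\geq\min\{c,r\}$.
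\end{enumerate}

Let $V\subset\F^{m,n}$ be an indefinite coordinate subspace, of dimension at least $3$ if $\F=\R$. The corresponding analytic subgroup $G_V$ is closed and semisimple with finite center. We define $\kappa$ and $|\cdot|_V$ for $G_V$ by the same formulas, with $r_V=\frac d2\dim V-1$ in place of $r$. Statements (A) and (B) remain valid for $G_V$. Since $0<r_V\leq r$, we have $|g|\geq|g|_V$ on $G_V$, and therefore
\begin{equation}\label{eq:restriction}
\kappa(\pi|_{G_V})\geq\min\{\kappa(\pi),r_V\}.
\end{equation}

\begin{prp}\label{prp:oneray}
If $\kappa(\pi)<hJ$, then $\gamma(\pi,H_1)=\kappa(\pi)$.
\end{prp}

\begin{proof}
By \eqref{eq:support}, (A) and Lemma \ref{lem:rays}(ii), we may assume that $\pi$ is irreducible. The statement is clear for the trivial representation, so by Theorem \ref{thm:asymptotics}(iii) we may assume $c:=\kappa(\pi)>0$. Put
\[
\ell(k,x)=k-\frac{dk(k-1)}{2x},
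\]
so that $\rho(H_k)=r\ell(k,r)$. Since $c<r$, Lemma \ref{lem:rays}(iv) gives $c=\min_k\gamma(\pi,H_k)/\ell(k,r)$. It remains to show that $\gamma(\pi,H_k)>c\,\ell(k,r)$ for $2\leq k\leq n$.

Let $k_1=\lceil k/2\rceil$ and $k_2=\lfloor k/2\rfloor$. Given $N_i\geq2k_i$ with $N_1+N_2=m+n$, split $\F^{m,n}$ into coordinate subspaces $V_1,V_2$ of dimensions $N_1,N_2$, such that $V_i$ contains $k_i$ of the first $k$ hyperbolic planes. Write $r_i=r_{V_i}$, so that $r_1+r_2=r-1$. The element $H_k$ splits accordingly. By Lemma \ref{lem:rays}(iii) and (i), together with \eqref{eq:restriction},
\[
\gamma(\pi,H_k)\geq\sum_{i=1}^2\min\{c,r_i\}\,\ell(k_i,r_i).
\]
As $0<c<hJ$, it suffices to choose $N_1,N_2$ such that
\begin{equation}\label{eq:key}
\sum_{i=1}^2\min\Big\{1,\frac{r_i}{hJ}\Big\}\,\ell(k_i,r_i)>\ell(k,r).
\end{equation}
We take $N_1=\lceil\frac{m+n}2\rceil$ and $N_2=\lfloor\frac{m+n}2\rfloor$. These satisfy $N_i\geq2k_i$ unless $m=n=k$ is odd, in which case we take $N_i=2k_i$. If $\F=\R$, then $N_i\geq n+2\geq4$.

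\emph{Case 1: $m=n=k$ is odd.} Here $n\geq3$ and $\F\neq\R$. For $\F=\C$ we have $(r_1,r_2,hJ)=(n,n-2,n-1)$, and \eqref{eq:key} reads
\[
\frac{(n+1)^2}{4n}+\frac{n-1}4>\frac{n^2}{2n-1}.
\]
After clearing denominators, this is $4n^3+n-1>4n^3$. For $\F=\HH$ we have $(r_1,r_2,hJ)=(2n+1,2n-3,2n-2)$, and \eqref{eq:key} follows from
\[
\frac{(n+1)(n+2)}{4n+2}+\frac n4>\frac{n+1}2\geq\frac{n(2n+1)}{4n-1}.
\]

\emph{Case 2: $\F=\HH$ and $m=n+1$.} Here $(r_1,r_2,hJ)=(2n+1,2n-1,2n)$. Multiply \eqref{eq:key} by $2n$. The left-hand side is then at least
\[
2nk-k_2-2\sum_ik_i(k_i-1)=2nk-k(k-1)+k_2,
\]
and the right-hand side equals $2nk-k(k-1)+\frac{k(k-1)}{4n+1}$. Since $\frac{k(k-1)}{4n+1}<\frac{k-1}4<k_2$, the inequality holds.

\emph{Case 3: all other cases.} The table in Section \ref{sec:intro} gives $r_1\geq r_2\geq hJ$, so \eqref{eq:key} becomes
\begin{equation}\label{eq:key2}
\sum_i\frac{k_i(k_i-1)}{r_i}<\frac{k(k-1)}r.
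\end{equation}
Put $u=r_1-r_2\in\{0,d/2\}$. We have $\sum_ik_i(k_i-1)\leq(k-1)^2/2$. By Chebyshev's sum inequality, the left-hand side of \eqref{eq:key2} is at most
\[
\frac{(k-1)^2}4\Big(\frac1{r_1}+\frac1{r_2}\Big)=\frac{(k-1)^2}{r-1-u^2/(r-1)}.
\]
So \eqref{eq:key2} holds if $ku^2/(r-1)<r-k$. As $k\leq r-1$, it is enough that $u^2<r-k$. This is clear if $u=0$. Otherwise, for $\F=\R,\C,\HH$ respectively, we have $u^2=\frac14,1,4$ and $r-k\geq1,2,5$.
\end{proof}

We now set up the induction. Put $(m',n')=(m-2,n-2)$ if $\F=\R$, and $(m',n')=(m-1,n-1)$ otherwise. Suppose $n'\geq1$. Let $G'$ be the subgroup attached to the orthogonal complement of the last $n-n'$ hyperbolic planes, and mark its constants with primes. Then $G'\in\mathcal C$, $a_t\in G'$, and the table gives
\begin{equation}\label{eq:primes}
J'=J-1,\qquad hJ\leq r'.
\end{equation}
The next lemma is Howe's decomposition \cite{How82}, in the form that we need.

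\begin{lem}\label{lem:oscillator}
Suppose that $n'\geq1$ and that $\pi$ has no non-zero invariant vectors. There are representations $\omega$ and $\tau=\tau_+\oplus\tau_-$ of $G'$, where one of $\tau_\pm$ may be zero, such that:
\begin{enumerate}[(i)]
\item $\pi|_{G'}\cong(\omega\otimes\tau_+)\oplus(\overline\omega\otimes\tau_-)$;
\item $\omega$ has a smooth vector $v$ with $|\omega_{v,v}(a_t)|=(\cosh t)^{-h}$;
\item $\kappa(\pi|_{G'})\geq\min\{\kappa(\tau)+h,r'\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\E=\C$ if $\F\neq\HH$, and $\E=\HH$ otherwise, so that $\dim_\R\E=2h$. Take a maximal isotropic subspace of the sum of the last $n-n'$ hyperbolic planes, and let $U$ be the unipotent radical of the corresponding parabolic subgroup. Its Lie algebra is $W\oplus\operatorname{Im}\E$, where $W=\E^{m',n'}$ and $[w,w']=\operatorname{Im}\langle w,w'\rangle$. (For $\F=\R$, identify $\R^{m',n'}\otimes\R^2$ with $\C^{m',n'}$.) The group $G'$ acts in the standard way on $W$, and trivially on the center $Z=\exp(\operatorname{Im}\E)$ of $U$.

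Disintegrate the representation $\pi$ of $G'\ltimes U$ over the characters $\chi$ of $Z$. By the Howe-Moore theorem, the trivial character has measure zero. Fix a non-trivial character $\chi_0$. For $x\in\E^\times$, the automorphism $(w,z)\mapsto(wx,\bar xzx)$ of $U$ commutes with $G'$. Every non-trivial $\chi$ is carried to $\chi_0$ or $\overline{\chi_0}$ by such an automorphism, which can be chosen measurably in $\chi$. Composing each fiber with its automorphism does not change the action of $G'$. We may therefore assume that $Z$ acts only through $\chi_0$ and $\overline{\chi_0}$.

The character $\chi_0$ makes $W$ a real symplectic space. The image of $G'$ in $\Sp(W)$ lies in $\SU(hm',hn')$, over which the metaplectic cover splits. Let $\omega$ be the pull-back of the oscillator representation to $G'$. The Stone-von Neumann theorem now gives (i).

If $g\in G'$ has polar part $(t_i)$, its singular values on $W$ are $e^{\pm t_i}$, each with multiplicity $2h$, and possibly $1$. In a Schr\"odinger model, the polar part acts by the corresponding normalized dilation. Hence the coefficient of the normalized Gaussian $v$ has modulus $\prod_i(\cosh t_i)^{-h}$, which gives (ii). Likewise, the coefficients of Schwartz vectors are $O(e^{-h\sum_it_i})$. Since $\sum_it_i\geq|g|'$, part (iii) follows from (A) for $\tau_\pm$ and (B) for $\pi|_{G'}$.
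\end{proof}

The groups with $J\geq1$ to which Lemma \ref{lem:oscillator} does not apply are covered by the next lemma. They all have $J=1$.

\begin{lem}\label{lem:base}
Let $\mathfrak g=\mathfrak{sp}(m,1)$ with $m\geq2$, or $\mathfrak g=\mathfrak{so}(m,2)$ with $m\geq6$. If $\pi$ has no non-zero invariant vectors, then $\gamma(\pi,H_1)\geq h$.
\end{lem}

\begin{proof}
The group $\Sp(m,1)$ is simply connected and has property (T). Its non-trivial irreducible representations $\sigma$ satisfy $p(\sigma)\leq2m+1$ (see \cite{Li95} and \cite[Section 1]{LS21}). By \eqref{eq:support}, we get $\kappa(\pi)\geq2$, and (A) applies.

For $\mathfrak{so}(m,2)$, write $H_1=X_1+X_2$ with $X_1=(\frac12,\frac12)$ and $X_2=(\frac12,-\frac12)$. These elements lie in the two commuting copies of $\mathfrak{sl}(2,\R)$ attached to the long roots $t_1\pm t_2$. Let $G_1,G_2$ be the corresponding subgroups. Both copies lie in $\mathfrak{so}(4,2)\cong\mathfrak{su}(2,2)$, where each is conjugate to the subalgebra $\mathfrak g'=\mathfrak{su}(1,1)$. For this pair, $r'=h=1$. By the Howe-Moore theorem, Lemma \ref{lem:oscillator}(iii) applies, and it gives $p(\pi|_{G_i})=2$. The root of $G_i$ takes the value $1$ on $X_i$, so $\gamma(\pi|_{G_i},X_i)\geq\frac12$ by Lemma \ref{lem:rays}(i). Now use Lemma \ref{lem:rays}(iii).
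\end{proof}

\begin{prp}\label{prp:discrete}
Suppose that $c=\kappa(\pi)<hJ$. Then:
\begin{enumerate}[(i)]
\item $c$ is an integer multiple of $h$;
\item some smooth coefficient $\pi_{\xi,\eta}(a_t)$ is not $o(e^{-ct})$ as $t\to+\infty$.
\end{enumerate}
\end{prp}

\begin{proof}
We use induction on $J$, the case $J=0$ being empty. If $\pi$ has a non-zero invariant vector, then $c=0$ and both claims hold. Suppose it has none. Proposition \ref{prp:oneray} gives $\gamma(\pi,H_1)=c<hJ$, which rules out the groups of Lemma \ref{lem:base}. So $n'\geq1$.

Put $\pi'=\pi|_{G'}$. Every $G$-smooth vector is $G'$-smooth. With \eqref{eq:restriction} and \eqref{eq:primes}, this gives
\[
c\leq\kappa(\pi')\leq\gamma(\pi',H_1)\leq\gamma(\pi,H_1)=c.
\]
Let $\tau$ be as in Lemma \ref{lem:oscillator}. Since $\kappa(\pi')=c<r'$, part (iii) of that lemma yields $\kappa(\tau)\leq c-h<hJ'$. Proposition \ref{prp:oneray} for $G'$ then gives $\kappa(\tau)=\gamma(\tau,H_1)$.

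If $\xi,\eta$ are smooth vectors of $\tau_+$, then $v\otimes\xi$ and $v\otimes\eta$ are smooth for $\pi'$, and
\begin{equation}\label{eq:gauss}
|\tau_{\xi,\eta}(a_t)|=(\cosh t)^h\,|\pi'_{v\otimes\xi,v\otimes\eta}(a_t)|.
\end{equation}
The same holds for $\tau_-$ with $\bar v$. Hence $\gamma(\tau,H_1)\geq c-h$, and so
\[
\kappa(\tau)=c-h.
\]
Claim (i) follows by induction.

Suppose that (ii) fails for $\pi$, and let $f_1,f_2\in C_c^\infty(G')$. Since $0<\kappa(\pi')=c<r'$, Lemma \ref{lem:pointwise}(i) for $G'$ shows that the operators $e^{ct}\pi'(f_1)\pi'(a_t)\pi'(f_2)$, $t\geq0$, are uniformly bounded. The operators $\pi'(f_2)$ and $\pi'(f_1)^*$ preserve the dense space of $G$-smooth vectors. So the family tends to zero weakly on this space, and hence everywhere. By the Dixmier-Malliavin theorem, all smooth coefficients of $\pi'$ are $o(e^{-ct})$ along $a_t$. By \eqref{eq:gauss}, those of $\tau$ are $o(e^{-(c-h)t})$. This contradicts (ii) for $\tau$.
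\end{proof}

\section{The algebras $C^*_{L^{p+}}(G)$ and $C^*_{L^p}(G)$}\label{sec:algebras}
We now show that every exponent allowed by Proposition \ref{prp:discrete} occurs. Pulling back along a finite covering does not change $p(\pi)$. In the next three statements we may therefore assume that $G\in\mathcal C$ has trivial center.

\begin{lem}\label{lem:parameter}
Let $\pi$ be irreducible, with $\nu(\pi)=\nu=(\nu_1,\dots,\nu_n)$. Suppose that $\nu_1>\nu_2$, where $\nu_2=0$ if $n=1$, and that $\nu(H_k)\leq\frac{\nu_1}r\rho(H_k)$ for all $k$. Then $\kappa(\pi)=r-\nu_1$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:asymptotics}(ii), we have $b_k(\pi)/\rho(H_k)\geq1-\nu_1/r$, with equality for $k=1$. Apply Theorem \ref{thm:asymptotics}(i).
\end{proof}

For $\Sp(n,n)$ we need Sahi's degenerate complementary series \cite{Sah95}. To fix the normalization, we include the positivity computation, following the method of Neretin \cite{Ner04}.

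\begin{lem}\label{lem:sahi}
Let $\mathfrak g=\mathfrak{sp}(n,n)$ and $2n-2<c\leq2n$. Then there is a representation $\pi$ with $\kappa(\pi)=c$.
\end{lem}

\begin{proof}
The space of maximal isotropic subspaces of $\HH^{n,n}$ is the compact group $\Sp(n)$. Consider the spherical degenerate principal series on this space with parameter $\rho-(c,\dots,c)$. For $c<0$, its standard invariant Hermitian form is given by convolution with the central function $\prod_i|2\sin(\theta_i/2)|^{-c}$, where $e^{\pm\sqrt{-1}\theta_i}$ are the eigenvalues.

Index the characters of $\Sp(n)$ by their shifted highest weights $l_1>\dots>l_n\geq1$. By Weyl's formulas and column operations, the coefficient of such a character is a constant times $\det\big(I(l_i,j-1-\frac c2)\big)_{i,j=1}^n$, where
\[
I(l,b)=\int_0^{2\pi}|2\sin\tfrac\theta2|^{2b}\sin(l\theta)\sin\theta\,\frac{d\theta}{2\pi}
=\frac{(-1)^{l-1}\,l\,\Gamma(2b+2)}{\Gamma(b+2+l)\Gamma(b+2-l)}.
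\]
After dividing each row by its last entry, column $j$ is a polynomial of degree $n-j$ in $l_i^2$. This leaves a Vandermonde determinant. The dimension of the representation is proportional to $\prod_il_i\prod_{i<j}(l_i^2-l_j^2)$. By the reflection formula, the eigenvalue of the form on the corresponding $K$-type is therefore
\[
\prod_{i=1}^n\frac{\Gamma(l_i-n+c/2)}{\Gamma(l_i+n+1-c/2)},
\]
up to a factor depending only on $c$. By analytic continuation in $c$, these products define an invariant form for $2n-2<c\leq2n$, and there they are all positive. Hence the class one representation $\pi$ with parameter $\rho-(c,\dots,c)$ is unitary.

Write $c=2n-u$ with $0\leq u<2$, and let $\nu=\nu(\pi)$. Its entries are the numbers $|\rho_i-c|$ in decreasing order, where $\rho=(4n-1,4n-5,\dots,3)$. Thus $\nu_1=2n-1+u=r-c$ and $\nu_1>\nu_2$. The sum of the $k$ largest entries is
\begin{align*}
\nu(H_k)&=\max_{a+b=k}\big(a(4n+1-2a-c)+b(c-2b-1)\big)\\
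&=k(2n-k)+\max_{a+b=k}\big((1+u)(a-b)-(a-b)^2\big)\leq k(2n-k)+u,
\end{align*}
where $a,b$ are non-negative integers. The last step uses $(x-1)(x-u)\geq0$ for $x\in\mathbb Z$. Since $\rho(H_k)=k(4n+1-2k)$, we have $k(2n-k)\leq(2n-1)\rho(H_k)/r$ and $u\leq u\rho(H_k)/r$. So Lemma \ref{lem:parameter} applies.
\end{proof}

\begin{prp}\label{prp:existence}
Every number in $\{hj\mid0\leq j<J\}\cup[hJ,r]$ is of the form $\kappa(\pi)$.
\end{prp}

\begin{proof}
Put $n_j=n-2j$ if $\F=\R$, and $n_j=n-j$ otherwise. Suppose $n_j\geq1$, and let $L_j$ be the image in $G$ of
\[
\SO_0(m,n_j)\times\SO(2)^j,\quad \mathrm S(\mathrm U(m,n_j)\times\mathrm U(1)^j)\quad\text{or}\quad\Sp(m,n_j)\times\mathrm U(1)^j.
\]
This group has compact center and is the centralizer of a torus in $K$. Its semisimple part has Lie algebra $\mathfrak g(m,n_j)$, for which the constant $r$ becomes $r-hj$. Theorem \ref{thm:Vogan} therefore turns a unitary class one representation of $L_j$ with real dominant parameter $\nu$ into some $\pi\in\widehat G$ with $\nu(\pi)=(\nu,0,\dots,0)$.

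For $0\leq j<J$, we have $n_j\geq1$, and we start from the trivial representation of $L_j$. For $i\leq n_j$,
\[
\nu_i=r-hj-d(i-1)\leq\frac{r-hj}r\rho_i.
\]
Lemma \ref{lem:parameter} gives $\kappa(\pi)=hj$.

Next take the largest $j$ with $n_j\geq1$. If $n_j=1$, Kostant's theorem \cite{Kos69} provides unitary class one representations with parameter $s$ for $0<s<s_0$. Here $s_0=r-hj$ if $\F\neq\HH$, and $s_0=r-hj-2$ if $\F=\HH$.

The only other possibility is $\F=\R$ and $n_j=2$. Then we induce the class one complementary series unitarily from the parabolic subgroup of $\SO_0(m,2)$ with Levi algebra $\mathfrak{so}(m-1,1)\oplus\R$. The class one constituent has parameter $(s,0)$, where $0<s<s_0=\frac{m-2}2$.

In both cases we obtain $\pi$ with $\nu(\pi)=(s,0,\dots,0)$, and Lemma \ref{lem:parameter} gives $\kappa(\pi)=r-s$. We have $r-s_0=hJ$, except for $\mathfrak{sp}(n,n)$. There $r-s_0=2n$, and Lemma \ref{lem:sahi} supplies the missing interval. So every number in $(hJ,r)$ occurs. The endpoint $hJ$ is attained by a direct sum, and $r$ by the regular representation.
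\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prp:discrete}(i) and \ref{prp:existence}, the set of values of $\kappa$ is $\{hj\mid0\leq j<J\}\cup[hJ,r]$. As $p(\pi)=2r/\kappa(\pi)$ and $\Psi=2r/h$, this says that
\[
\mathcal E(G)=[2,p_J]\cup\{p_j\mid0\leq j<J\}.
\]
The theorem now follows from Theorem \ref{thm:SW}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:endpoint}]
Let $\pi$ be an $L^p$-representation of $G$, where $p=p_j$. Then $\kappa(\pi)\geq hj$. By Lemma \ref{lem:pointwise}(ii), all smooth coefficients are $o(e^{-hjt})$ along $a_t$. Proposition \ref{prp:discrete}(ii) excludes $\kappa(\pi)=hj$, so Proposition \ref{prp:discrete}(i) gives $\kappa(\pi)\geq h(j+1)$. Thus $\pi$ is an $L^{q+}$-representation. Conversely, every $L^{q+}$-representation is an $L^p$-representation, since $q<p$. Hence $C^*_{L^p}(G)=C^*_{L^{q+}}(G)$. By Theorem \ref{thm:main}, this is a proper quotient of $C^*_{L^{p+}}(G)$.

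Now let $\Lambda<G$ be a lattice, and choose a representation $\pi$ of $G$ with $p(\pi)=p$. As $\Lambda$ is discrete, \eqref{eq:volume} implies $\sum_{s\in\Lambda}e^{-(2+\varepsilon)\rho(s)}<\infty$. By Lemma \ref{lem:pointwise}(i), $\pi|_\Lambda$ is therefore an $L^{p+}$-representation. Suppose that it extends to $C^*_{L^p}(\Lambda)$. Since the class of $L^p$-representations is closed under direct sums, we then have $\pi|_\Lambda\prec\sigma$ for some $L^p$-representation $\sigma$ of $\Lambda$.

We claim that $\Ind_\Lambda^G\sigma$ is an $L^p$-representation. Let $\mathcal H_0$ be a dense subspace on which the coefficients of $\sigma$ are $p$-summable. The vectors $g\mapsto\sum_{s\in\Lambda}f(gs)\sigma(s)\xi$, with $f\in C_c(G)$ and $\xi\in\mathcal H_0$, span a dense subspace of the induced representation. Their coefficients have the form
\[
\overline{f_2}*\Big(\sum_{s\in\Lambda}\sigma_{\xi,\eta}(s)\delta_s\Big)*\check f_1,\qquad\text{where }\check f_1(g)=f_1(g^{-1}).
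\]
These lie in $L^p(G)$, because the right $\Lambda$-translates of a compact set have bounded overlap. This proves the claim.

As $G/\Lambda$ has finite volume and induction preserves weak containment,
\[
\pi\subset\pi\otimes L^2(G/\Lambda)\cong\Ind_\Lambda^G(\pi|_\Lambda)\prec\Ind_\Lambda^G\sigma.
\]
So $\pi$ extends to $C^*_{L^p}(G)=C^*_{L^{q+}}(G)$, contradicting $p(\pi)=p>q$. Hence $\pi|_\Lambda$ extends to $C^*_{L^{p+}}(\Lambda)$ but not to $C^*_{L^p}(\Lambda)$.
\end{proof}

\end{document}
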